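\documentclass[preprint,eqsecnum,aps,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand\A{{\cal A}}
\newcommand\fp{\mathop{\rm f.p.}}
\newcommand\Minf{M_\infty}

\title{Cusp-Free Scaling for Interfacial Tensions near Critical Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scaling function obtained by Zinn and Fisher for the vapor-liquid tension near a critical endpoint has a spurious cusp on the wetting side of the critical isotherm. They removed it by interpolation and suspected it to be inherent in theories with one scalar order parameter. It is not. For any analytic, nonclassical bulk scaling functions we construct convex scalar local functionals whose tension is \textit{analytic in temperature and field everywhere off the coexistence line}. Antonow's rule, the adsorption relation and the complete-wetting singularity all hold, and the earlier zero-field amplitude ratios are retained to any desired accuracy. On the critical isotherm a \textit{sum rule} ties the tension to the critical Casimir force between opposing walls. In three dimensions its kernel is nearly constant, so that published Casimir amplitudes can replace the interpolation. For functionals modified only at steep gradients, the isotherm amplitude ratio becomes $-3.20\pm0.03$, in place of $-3.25\pm0.05$.
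\end{abstract}

\maketitle

\section{Introduction and Scaling Background}

Take a mixture of two liquids, sealed together with its vapor $\alpha$. Below the critical endpoint temperature $T_e$ the liquid splits into phases $\beta$ and $\gamma$, of which the vapor favors $\beta$. Let $t=(T-T_e)/T_e$, and let $h$ be the field conjugate to the order parameter $M$, with $M>0$ in $\gamma$. Once a smooth background is subtracted, the vapor-liquid tension should obey the scaling law
\begin{equation}
\Delta\Sigma(t,h)\approx K|t|^\mu S_\pm(\bar D h/|t|^\Delta),\qquad \mu=(d-1)\nu,\quad \Delta=\beta\delta .
\end{equation}
Here $K|t|^\mu$ is the $\beta|\gamma$ tension and $\bar D$ is a metric factor. At $h=0-$ one has $\Delta\Sigma\approx K^\pm|t|^\mu$, which defines the universal ratios $P=(K^++K^-)/K$ and $Q=K^+/K^-$. On the critical isotherm, $\Delta\Sigma\approx K^c_>h^{\mu/\Delta}$ for $h>0$ and $\Delta\Sigma\approx K^c_<|h|^{\mu/\Delta}$ for $h<0$. The quotient
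\begin{equation}
R=K^c_>/K^c_<
\end{equation}
is a third universal number. Measurements in nonzero field go back to Nagarajan, Webb and Widom~\cite{NWW}.

Ramos-G\'omez and Widom~\cite{RGW} used a square-gradient theory with $\delta=5$ and $\eta=0$, which gives $R\simeq-3.5$. Fisher and Upton~\cite{FU} allowed for $\eta>0$ by extending the functional of Fisher and de~Gennes~\cite{FdG} away from criticality. Zinn and Fisher (ZF)~\cite{ZF} combined this ``EdGF'' theory with a trigonometric equation of state~\cite{FZU} and computed $S_\pm$ in full. They found $P\simeq0.137$ and $Q\simeq-0.834$.

For $h>0$, however, their tension contains a term
\begin{equation}
|t|^{\mu-1+\alpha/2}=|t|^{(d-2)\nu/2}, \label{cusp}
\end{equation}
so that the surface entropy diverges along a line of noncritical states. ZF replaced the affected part of the scaling function by a quintic polynomial, and this gave $R=-3.25\pm0.05$. Fisher and Upton had proposed a generalized (GdGF) ansatz to make profiles analytic. ZF did not evaluate it, and doubted that it would help, since a scalar order parameter must pass through its critical value inside the interface. Later local-functional studies~\cite{BU08,OO,Mohry} also employ a gradient coefficient that is singular at that value. We know of no treatment that removes (\ref{cusp}) or redetermines $R$.

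Our purpose is to do both, keeping the scalar order parameter. A profile that crosses $M=0$ at $t=0$ does so with a finite slope, and this slope can set the local length scale. The idea is present in the de~Gennes-Fisher functional at $t=0$ and in the large-gradient conditions of Ref.~\cite{FU}. What has been missing is a functional that is regular \textit{jointly} in the order parameter, the slope and the temperature.

Section~II lists the requirements on such a functional and shows why the customary product form fails them. In Sec.~III we prove that they make the tension analytic, and in Sec.~IV that they can be met for any bulk input. The sum rule is derived in Sec.~V and evaluated for $d=3$ in Sec.~VI. Section~VII is a summary. As in ZF, forces are short-ranged, capillary waves are neglected and the vapor is represented by a strongly adsorbing wall. Our results thus concern local-functional theory and are not theorems about a microscopic model.

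\section{Local Functionals and the Origin of the Cusp}

\subsection{Bulk Input}

We take $2<d<4$ and assume $2-\alpha=d\nu$, $2\beta=(d-2+\eta)\nu$ and $\Delta=d\nu-\beta$, together with
\begin{equation}
\eta>0,\qquad 0<\beta<\nu,\qquad 1<\mu<2 . \label{expo}
\end{equation}
These inequalities hold for the three-dimensional Ising class. They imply $\beta<\mu<\Delta$. Write $v=dM/dz$, and give $t$, $M$, $v$, $h$ the scaling weights $1$, $\beta$, $\beta+\nu$, $\Delta$. The word ``homogeneous'' will always refer to these weights.

The input is that of EdGF theory: the singular Helmholtz free energy $A(M,t)$ and the stiffness $Z(M,t)=\xi^2/2\chi>0$, both continued through the two-phase region~\cite{FZU}. They are even in $M$, homogeneous of degrees $2-\alpha$ and $-\eta\nu$, and analytic except at $M=t=0$. Also $A(M,0)>0$ for $M\neq0$. Put
\begin{equation}
F(t,h)=\min_M[A-hM],\qquad W(M;t,h)=A(M,t)-hM-F(t,h)\ge0 .
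\end{equation}
Off the coexistence line $\{h=0,\,t\le0\}$ the minimum is assumed to be unique and nondegenerate. Its position $\Minf(t,h)$ and its value $F$ are then analytic. For $h=0$ and $t<0$ there are just two minima, $\pm M_0(t)$, both nondegenerate.

\subsection{Desiderata}

The excess free energy of a profile next to a wall at $z=0$ is taken to be
\begin{equation}
\int_0^\infty dz\,[\A(M,v,t)-hM-F]+f_1(M_1),\qquad M_1=M(0). \label{func}
\end{equation}
The density $\A$ does not depend on $h$. We call it \textit{regular} if it has the following properties, in which subscripts denote derivatives.

\medskip
\noindent{\bf A}. It is homogeneous of degree $2-\alpha$, and even in $M$ and in $v$.

\noindent{\bf B}. It reproduces the bulk input: $\A=A+Zv^2+O(v^4)$ for $(M,t)\neq(0,0)$.

\noindent{\bf C}. It is strictly convex in the slope: $\A_{vv}>0$.

\noindent{\bf D}. It is smooth ($C^\infty$) except at the single point $M=v=t=0$.
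\medskip

\noindent If {\bf D} holds with ``real-analytic'' in place of ``smooth,'' we call $\A$ \textit{analytic}. By {\bf A} and {\bf C},
\begin{equation}
\A(0,v,0)=C|v|^s,\qquad C>0,\qquad s=\frac{2-\alpha}{\beta+\nu}=2-\frac{\eta\nu}{\beta+\nu},
\end{equation}
and $1<s<2$. Homogeneity and {\bf D} make $C|v|^s$ the leading behavior as $|v|\to\infty$ at any fixed $M$ and $t$.

EdGF profiles and tensions coincide with those of
\begin{equation}
\A_0=A(M,t)+Z(M,t)v^2 .
\end{equation}
This density violates {\bf D} along the whole axis $M=t=0$. Its tension is $2\int\sqrt{ZW}\,dM$, and for $h>0$ the integral crosses the interval $|M|\lesssim|t|^\beta$ with $W\ne0$ and $Z\sim|t|^{-\eta\nu}$. That interval contributes $|t|^{\beta-\eta\nu/2}$, which is (\ref{cusp}).

\subsection{Failure of Product Forms}

Fisher and Upton built their functionals from one function of a scaled slope. When the coefficients do not depend on $h$, their ansatz reads
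\begin{equation}
\A=A(M,t)+U(M,t)\,G\big(\Lambda(M,t)v\big), \label{prod}
\end{equation}
with $G$ even. We claim that \textit{no choice of $U$, $\Lambda$ and $G$ is analytic and regular unless $\beta$ is rational.}

By {\bf B} we may take $\Lambda>0$. The function $j(M,t)=\A_{vv}(M,1,t)$ is analytic near the origin, and $j(0,0)>0$. With $\lambda=v^{-1/(\beta+\nu)}$ and $k(x)=x^{2-s}G''(x)$, homogeneity and (\ref{prod}) give
\begin{equation}
j(\lambda^\beta M,\lambda t)=v^{2-s}\A_{vv}(M,v,t)=U\Lambda^{s}\,k(\Lambda v). \label{jk}
\end{equation}
Letting $v\to\infty$ shows that $U\Lambda^s$ is a constant. The function $j$ is not constant, for then $\A_{vv}\propto v^{s-2}$ would violate {\bf B}. Let $j_w$, of weight $w>0$, be the lowest homogeneous part of the Taylor series of $j-j(0,0)$. By (\ref{jk}),
\begin{equation}
\Lambda^{w/(\beta+\nu)}j_w(M,t)=U\Lambda^s\lim_{x\to\infty}x^{w/(\beta+\nu)}[k(x)-k(\infty)] .
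\end{equation}
The right side does not depend on $M$ or $t$, so the polynomial $j_w$ vanishes nowhere except at the origin. It must therefore contain both a pure power $t^m$ and a pure power $M^{2n}$. Equality of their weights requires $\beta=m/2n$.

This argument does not cover field-dependent $U$ and $\Lambda$. It does indicate that the difficulty lies in using a function of only one variable.

\section{Surface Tension for a Regular Functional}

\subsection{The Singular Part}

The quantity $E=v\A_v-\A$ equals $-A$ at $v=0$. Since $E_v=v\A_{vv}$, it increases strictly with $v>0$, and it does so without bound. Each $E\ge-A$ thus determines one slope $v\ge0$ and one momentum $\Pi(M,t,E)=\A_v$. Convexity gives
\begin{equation}
\A(M,v',t)+E\ge\Pi\,v' \label{tangent}
\end{equation}
for all real $v'$, with equality at $v'=v$. Hence, for $E>-A$,
\begin{equation}
\Pi=\min_{v'>0}\frac{\A(M,v',t)+E}{v'},\qquad \Pi_E=\frac1v,\qquad \Pi_t=\frac{\A_t}{v}. \label{Pi}
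\end{equation}
Now set
\begin{equation}
E=-hM-F(t,h),\qquad\text{so that}\quad E+A=W. \label{orbit}
\end{equation}
For $M_1<\Minf$, the inequality (\ref{tangent}) bounds the integral in (\ref{func}) from below by $\int_{M_1}^{\Minf}\Pi\,dM$. The profile with $dM/dz=v$ attains the bound and is therefore the true minimizer.

At large $|M|$, homogeneity gives
\begin{equation}
\Pi=|M|^{\mu/\beta-1}\,\Psi\big(t|M|^{-1/\beta},\,E|M|^{-\delta-1}\big). \label{Psi}
\end{equation}
Since $A(1,0)>0$, the implicit function theorem makes $\Psi$ as regular near $(0,0)$ as $\A$ is. Only its constant term and its term linear in $t$ yield divergent integrals. As in Refs.~\cite{FU,ZF}, these are assigned to the background, together with $f_1$. What remains is the finite part
\begin{eqnarray}
\Delta\Sigma(t,h)&=&\fp\int_{-\infty}^{\Minf}\Pi\,dM\nonumber\\
&\equiv&\lim_{M_1\to-\infty}\Big[\int_{M_1}^{\Minf}\Pi\,dM-a_0|M_1|^{\mu/\beta}-a_1t|M_1|^{(\mu-1)/\beta}\Big], \label{DS}
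\end{eqnarray}
with constants $a_0$ and $a_1$. The subtracted integrand is
\begin{equation}
O\big(|M|^{(\mu-2)/\beta-1}\big)+O\big(|M|^{(\mu-\Delta)/\beta-1}\big), \label{tail}
\end{equation}
so the limit exists by (\ref{expo}). It is homogeneous of degree $\mu$.

\subsection{Absence of the Cusp}

Our first main result is this: \textit{for every analytic regular density, $\Delta\Sigma(t,h)$ is real-analytic at all points off the coexistence line, including the whole isotherm $t=0$, $h\ne0$.} The same holds with ``smooth'' in place of ``analytic.''

To prove it, fix such a point $(t,h)$ and divide the range of integration into three parts. The first cut is at a fixed large negative $M$. The second is at $\Minf-y_0$, with $y_0$ small and fixed.

(i) On the far part, (\ref{Psi}) is analytic in $(t,h)$, and (\ref{tail}) holds uniformly in a complex neighborhood of the point. The subtracted integral is thus analytic.

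(ii) On the middle part $W>0$, so $v>0$. The slope solves
\begin{equation}
v\A_v-\A+hM+F(t,h)=0 .
\end{equation}
By {\bf D} the left side is analytic in all its variables, \textit{even at $M=t=0$}, and its $v$ derivative $v\A_{vv}$ is positive. Hence $v$ and $\Pi$ are analytic in $(M,t,h)$ over a compact range of $M$, and the integral is analytic. This is the step that fails for $\A_0$.

(iii) On the last part put $M=\Minf-y$, and note that $(\Minf,t)\neq(0,0)$. By nondegeneracy $W=y^2\omega$, with $\omega$ analytic and positive. Also $E+A=v^2q$, where $q=\int_0^1x\A_{vv}(M,xv,t)\,dx$ is analytic and positive. Thus (\ref{orbit}) becomes $v\sqrt q=y\sqrt\omega$. This defines $v$, and with it $\Pi$, analytically in $(y,t,h)$ down to and including $y=0$.

In the smooth case the same three steps apply. One needs only to observe that differentiation with respect to $t$ or $h$ does not worsen (\ref{tail}).

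\subsection{Adsorption and Complete Wetting}

From (\ref{Pi}), (\ref{orbit}) and $F_h=-\Minf$ we obtain
\begin{equation}
\frac{\partial\Delta\Sigma}{\partial h}=\int_{-\infty}^{\Minf}\frac{\Minf-M}{v}\,dM,\qquad
\frac{\partial\Delta\Sigma}{\partial t}=\fp\int_{-\infty}^{\Minf}\frac{\A_t-F_t}{v}\,dM . \label{derivs}
\end{equation}
The first equation is the Gibbs adsorption relation. The second gives the surface entropy, which is now finite on the critical isotherm.

For $t<0$ and $h\to0\pm$, the upper limit in (\ref{DS}) tends to $\pm M_0$. Dominated convergence then yields Antonow's rule,
\begin{equation}
\Delta\Sigma(t,0+)-\Delta\Sigma(t,0-)=\int_{-M_0}^{M_0}\Pi\,dM=K|t|^\mu .
\end{equation}
When $h\to0+$, the first integral in (\ref{derivs}) is dominated by $M\simeq-M_0$. There {\bf B} gives $\xi^2v^2\approx4\chi M_0h+(M+M_0)^2$, with $\xi$ and $\chi$ evaluated at coexistence. Consequently
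\begin{equation}
\partial\Delta\Sigma/\partial h\approx2M_0\,\xi\ln(1/h).
\end{equation}
This is Cahn's complete-wetting singularity~\cite{Cahn}, with the same amplitude for every regular density.

\section{Construction of Regular Functionals}

Let $\A_c(M,v)$ be any density for $t=0$ that is even, homogeneous, smooth off the origin and has $\partial_v^2\A_c>0$. Suppose that for some $b>1$
\begin{equation}
\A_c(M,v)=\A_0(M,v,0)\qquad\text{whenever}\quad Zv^2\le bA. \label{steep}
\end{equation}
Examples are given in Sec.~V\,C. Our second main result has two parts.

\medskip
\noindent{\bf (a)} \textit{For each $\epsilon>0$ there is a regular density that equals $\A_c$ at $t=0$, and whose tension equals the EdGF tension whenever $h\le0$ or $|t|\ge\epsilon h^{1/\Delta}$. In particular, $K$, $K^\pm$, $K^c_<$, $P$ and $Q$ are unchanged.}

\noindent{\bf (b)} \textit{The tension of any regular density can be approximated, uniformly on $|t|+|h|^{1/\Delta}=1$, by the tensions of analytic regular densities.}
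\medskip

\subsection{A Convex Bridge}

Let $f_0(v)$ and $f_1(v)$ be smooth, with positive second derivatives. Let $v_0<v_1$, and suppose that
\begin{equation}
f_0'(v_0)<m\equiv\frac{f_1(v_1)-f_0(v_0)}{v_1-v_0}<f_1'(v_1). \label{chord}
\end{equation}
Then there is a smooth $f$, with $f''>0$, equal to $f_0$ for $v\le v_0$ and to $f_1$ for $v\ge v_1$.

Indeed, on $[v_0,v_1]$ put $f''=e+c_0e_0+c_1e_1$. Here $e>0$ joins $f_0''$ smoothly to $f_1''$ and has a small integral, while $e_0$ and $e_1$ are smooth bumps of unit area close to $v_0$ and $v_1$. Matching the value and the slope at $v_1$ gives two linear equations for $c_0$ and $c_1$. As $\int e\to0$ and the bumps approach the endpoints, the solutions tend to $m-f_0'(v_0)$ and $f_1'(v_1)-m$, which are positive. The construction depends smoothly on any parameters that range over a compact set.

\subsection{Smooth Densities}

By homogeneity it is enough to define $\A$ for all $v$ and for $(M,t)$ on the unit circle $M^2+t^2=1$. All choices below are made even in $M$ and in $v$. Call a slope \textit{gentle} if
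\begin{equation}
Zv^2\le W(M;t,0). \label{gentle}
\end{equation}

First consider short arcs around the two points with $t=0$. Choose $v_a<v_b$ strictly between the slopes at which $Zv^2=A$ and $Zv^2=bA$ at those points. Let $c(v)$ be a smooth cutoff, equal to $1$ for $|v|\le v_a$ and to $0$ for $|v|\ge v_b$, and put
\begin{equation}
\A^{(1)}=\A_c(M,v)+c(v)\,[\A_0(M,v,t)-\A_0(M,v,0)] .
\end{equation}
The added term and its $v$ derivatives are $O(t)$ and have compact support in $v$. Hence $\A^{(1)}_{vv}>0$ if the arcs are short. Moreover $\A^{(1)}=\A_0$ for $|v|\le v_a$, a range that includes all gentle slopes on short arcs.

Next, on the whole circle, choose a constant $v_0$ larger than every gentle slope. Take $f_0=\A_0(M,v,t)$ and $f_1=\A_c(M,v)$. As $v_1\to\infty$ one has $m\approx Cv_1^{s-1}$ and $f_1'(v_1)\approx sCv_1^{s-1}$, uniformly on the circle. Since $s>1$, (\ref{chord}) holds for large $v_1$. Call the resulting bridge $\A^{(2)}$.

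Finally, let $0\le\psi\le1$ be a smooth function on the circle, supported in the arcs and equal to $1$ near $t=0$. Set
\begin{equation}
\A=\psi\A^{(1)}+(1-\psi)\A^{(2)},
\end{equation}
and extend this homogeneously. Properties {\bf A} and {\bf B} are evident, and {\bf C} holds because $\psi$ does not depend on $v$. Near the axis $M=t=0$, $v\neq0$, the rescaled slope is large. There $\A=\A_c(M,v)$, which is smooth, so {\bf D} holds as well.

It remains to compare tensions. An EdGF profile has $Zv^2=W(M;t,h)$. For $h<0$ and $M\le\Minf$,
\begin{equation}
W(M;t,h)-W(M;t,0)=-hM-F(t,h)+F(t,0)\le F(t,0)-A(\Minf,t)\le0 .
\end{equation}
All profiles with $h\le0$ are therefore gentle. Since $\A=\A_0$ along them, they solve (\ref{orbit}) for $\A$ too, and the tension is unchanged.

For the remaining states, scale to $|t|=1$, so that $0<h\le\epsilon^{-\Delta}$. Then $W(M;t,h)-W(M;t,0)=O(1+|M|)$. After rescaling to the circle, the slopes of all these profiles are bounded, and we may choose $v_0$ above the bound. The profiles meet the arcs only at large $|M|$, where $Zv^2/A\to1$. Their rescaled slopes there lie below $v_a$ if the arcs are short enough. So $\A=\A_0$ along these profiles also, which proves {\bf (a)}.

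\subsection{Analytic Densities in Parametric Form}

Define an analytic radius $r(M,v,t)>0$ and a point $y$ on the unit sphere by
\begin{equation}
t=ry_1,\qquad M=r^\beta y_2,\qquad v=r^{\beta+\nu}y_3,\qquad y_1^2+y_2^2+y_3^2=1 .
\end{equation}
The equator $y_3=0$ carries the bulk data, and it plays the part of the angular variable in the usual parametric models.

Let $N(y_1,y_2)$ be the harmonic extension to the unit disk of the values of $A$ on the equator. These values are analytic, so $N$ is analytic in a neighborhood of the closed disk. At small slopes $r^{2-\alpha}N=A+A_2v^2+O(v^4)$, where $A_2(M,t)$ is analytic and has degree $-\eta\nu$. Let $L(y_1,y_2)$ be the harmonic extension of $Z-A_2$. Since $r^{2-\alpha}y_3^2=r^{-\eta\nu}v^2$, properties {\bf A}, {\bf B} and {\bf D} say precisely that
\begin{equation}
\A=r^{2-\alpha}\big[N(y_1,y_2)+y_3^2L(y_1,y_2)+y_3^4\,g(y)\big], \label{sphere}
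\end{equation}
with $g$ smooth on the sphere and even in $y_2$ and $y_3$.

By the Weierstrass theorem, $g$ can be approximated, together with its first two derivatives, by polynomials in $y_1$, $y_2^2$ and $y_3^2$. Each polynomial gives an analytic density obeying {\bf A} and {\bf B} exactly. A close enough approximation also preserves {\bf C}, because the sphere is compact.

Under this approximation $\Pi$ converges uniformly on compact sets, by (\ref{Pi}). The function $\Psi$ converges near $(0,0)$ together with two derivatives, so (\ref{tail}) is uniform. Hence $\Delta\Sigma$ converges uniformly, which proves {\bf (b)}.

Thus every bulk input admits cusp-free theories of the form (\ref{sphere}) with a \textit{polynomial} $g$. Their tensions follow from the single quadrature (\ref{DS}).

\section{A Sum Rule on the Critical Isotherm}

Regularity alone does not determine $\A_c$. We now show that one moment of $\A_c$, which is known independently, very nearly determines $R$.

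\subsection{Casimir Amplitudes}

Set $t=0$, and write
\begin{equation}
p=\delta+1,\qquad a=\eta\nu/2\beta,\qquad \zeta=(d-1)/d=\mu/\beta p .
\end{equation}
Choose units in which $A=|M|^p$ and $Z=\frac14|M|^{-2a}$. No ratio below depends on this choice. For $E>0$, homogeneity gives
\begin{equation}
\Pi(M,0,E)=E^{\zeta-1/p}\varphi(u),\qquad u=ME^{-1/p}, \label{phi}
\end{equation}
with $\varphi$ even. In EdGF theory $\varphi$ equals $\varphi_0(u)=|u|^{-a}(1+|u|^p)^{1/2}$. By (\ref{steep}), $\Pi$ keeps its EdGF value for $E\le0$, and $\varphi=\varphi_0$ for $|u|^p\ge1/(b-1)$.

Consider a film of thickness $\ell$ between two strongly adsorbing walls, at $t=h=0$. Local-functional treatments of this problem are found in Refs.~\cite{FdG,BU98}. The first integral $E$ is constant across the film. With $S(E)=\fp\int\Pi\,dM$ taken along the profile, the singular free energy is $S-E\ell$, and $\ell=dS/dE$ by (\ref{Pi}). So $E$ is the force per unit area.

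For opposing walls $E>0$ and $S=S_{+-}E^\zeta$, where $S_{+-}=\fp\int_{-\infty}^\infty\varphi\,du$. For like walls $E<0$ and $S=S_{++}|E|^\zeta$, with $S_{++}<0$. The Casimir force amplitudes $\Theta=E\ell^d$ are therefore
\begin{equation}
\Theta_{+-}=(\zeta S_{+-})^d,\qquad \Theta_{++}=-(\zeta|S_{++}|)^d . \label{Theta}
\end{equation}
For $d=3$ one has $(1-a)/p=\frac16$. The EdGF values are then beta functions,
\begin{equation}
S^0_{+-}=\frac2pB\big(\tfrac16,-\tfrac23\big),\qquad S^0_{++}=\frac2pB\big(\tfrac32,-\tfrac23\big)=-\tfrac12S^0_{+-}. \label{S0}
\end{equation}
Under (\ref{steep}), $S_{++}$ keeps its EdGF value. Hence
\begin{equation}
D\equiv\int_{-\infty}^\infty(\varphi_0-\varphi)\,du=S^0_{+-}\big(1-\tfrac12\varrho\big),\qquad \varrho\equiv|\Theta_{+-}/\Theta_{++}|^{1/3}. \label{D}
\end{equation}

\subsection{The Tension Amplitudes}

Take $h=p$, so that $\Minf=1$, $F=-\delta$ and $E=\delta-pM$. Using the evenness in $M$ to treat $h=-p$, we have $R=J_>/J_<$ with
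\begin{equation}
J_>=\fp\int_{-\infty}^1\Pi(M,0,\delta-pM)\,dM,\qquad J_<=\fp\int_1^\infty\Pi(M,0,\delta-pM)\,dM .
\end{equation}
The second integral has $E<0$ throughout, so it equals its EdGF value $J^0_<$. In the first, $E>0$ for $M<\delta/p$. On that range $u$ increases from $-\infty$ to $\infty$, with $du/dM=\delta(1+E)E^{-1-1/p}/p$. Substituting (\ref{phi}) gives the sum rule
\begin{equation}
J_>=J_>^0-\int_{-\infty}^\infty\bar\Omega(u)\,[\varphi_0(u)-\varphi(u)]\,du . \label{sumrule}
\end{equation}
Here $\bar\Omega(u)=\frac12[\Omega(u)+\Omega(-u)]$, and
\begin{equation}
\Omega(u)=\frac{p\,E^{1+\zeta}}{\delta(1+E)},\qquad E+puE^{1/p}=\delta . \label{Omega}
\end{equation}
No expansion in $\varphi_0-\varphi$ has been made. If $\bar\Omega$ were constant, (\ref{D}) and (\ref{sumrule}) would fix $R$ completely.

\subsection{Densities with a Prescribed Casimir Ratio}

For $d=3$, every value $0<D\le1$ is realized by a density that has $b=2$ and $\varphi\le\varphi_0$.

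To see this, put $|M|=1$, so that $\A_0=1+\frac14v^2$, and choose $v_0\ge\sqrt8$. Let $f_0=\A_0$ for $v\le v_0$. Continue $f_0$ smoothly beyond $v_0$, with $0<f_0''<\frac12$ and with $f_0''$ integrable. For small $\lambda>0$ the curve $\lambda v^s$ lies below $\A_0$ everywhere. It overtakes $f_0$ at some $v>v_0$, and we may choose $\lambda$ so that the first crossing is transversal. Follow $f_0$ up to the crossing and $\lambda v^s$ after it, rounding the corner with a bridge from Sec.~IV\,A.

Extend the result evenly and homogeneously. It equals $\lambda|v|^s$ near $M=0$, so it is smooth. It nowhere exceeds $\A_0$, so $\varphi\le\varphi_0$ by (\ref{Pi}).

As $v_0\to\infty$, the support of $\varphi_0-\varphi$ shrinks to a point and $D\to0$. On the other hand, take $v_0=\sqrt8$, and let $\lambda$ and $\int_{v_0}^\infty f_0''$ tend to zero. Then $\varphi\to\sqrt2\,|u|^{\mu/\beta-1}$ on $|u|<1$, where $\varphi_0>1$. The limit of $D$ thus exceeds $2-2\sqrt2\beta/\mu$, which is greater than $1$ since $\mu/\beta\simeq3.86$. Convex combinations of two such densities give all the intermediate values.

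\section{Numerical Results in Three Dimensions}

We adopt $\beta/\nu=0.5181489$ from the conformal bootstrap~\cite{Kos}. Then
\begin{equation}
p=5.78984,\quad a=0.03503,\quad \delta^{2/3}=2.8415,\quad \kappa\equiv p\,\delta^{-\delta/p}=1.58434 .
\end{equation}
All the numbers that follow were evaluated by hand from the displayed formulas.

\subsection{Reference Integrals}

We need $J^0_>=T_++I$ and $J^0_<=T_--I$, where, with $y=\frac12$,
\begin{equation}
T_\pm=\fp\int_0^\infty\frac{(M^p+\delta\pm pM)^y}{M^a}\,dM,\qquad I=\int_0^1\frac{(M^p+\delta-pM)^y}{M^a}\,dM .
\end{equation}
Since $pM\le M^p+\delta$, the binomial series in $pM/(M^p+\delta)$ converges uniformly. Integrating it term by term gives
\begin{equation}
T_\pm=-\sum_{n=0}^\infty(\mp1)^nb_n,\qquad
b_n=\frac{\delta^\zeta\kappa^n}{p\,|\Gamma(-y)|\,n!}\,\Gamma\Big(\frac{n+1-a}{p}\Big)\Gamma\Big(\frac{n\delta}{p}-\zeta\Big). \label{bn}
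\end{equation}
The first terms are listed in Table~I.

\begin{table}[h]
\caption{Terms of the series (\ref{bn}) for $d=3$ and $y=\frac12$.}
\begin{ruledtabular}
\begin{tabular}{crcrcr}
$n$&$b_n$&$n$&$b_n$&$n$&$b_n$\\ \hline
0&$-3.09670$&3&0.11355&6&0.02461\\
1&3.33770&4&0.05933&7&0.01774\\
2&0.30300&5&0.03641&8&0.01339
\end{tabular}
\end{ruledtabular}
\end{table}

Repeated averaging of the alternating partial sums yields $T_+=6.2076$. For $T_-$ we use Stirling's series, $b_n\approx0.7774\,n^{-2}(1+0.769/n+0.353/n^2)$. The terms with $n\ge9$ then sum to $0.0956$, and $T_-=-0.9047$.

For $I$, write the integrand as $M^{-a}(1-M)\,w(M)$. At $M=0,\frac14,\frac12,\frac34,1$ the slowly varying factor $w$ equals $2.18857$, $2.43774$, $2.76622$, $3.19132$, $3.72373$. Integrating the interpolating quartic gives $I=1.3536$. Altogether,
\begin{equation}
J^0_>=7.561,\qquad J^0_<=-2.258,\qquad R_0=J^0_>/J^0_<=-3.348 .
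\end{equation}
As a check, the unsmoothed values of ZF, obtained with slightly different exponents, give $-3.917/1.173=-3.339$.

\subsection{Flatness of the Kernel}

We next show that
\begin{equation}
\bar\Omega(u)\ge\delta^{2/3}\quad\text{for all }u,\qquad \bar\Omega(u)\le3.42\quad\text{for }|u|\le1 . \label{flat}
\end{equation}
Equation (\ref{Omega}) can be rewritten as $\Omega=E^\zeta/(1+uE^{1/p-1})$. Lagrange's inversion formula then gives
\begin{equation}
\Omega(u)=\delta^\zeta\sum_{n=0}^\infty\omega_n(-u)^n,\qquad \omega_n=\binom{\zeta+n/p}{n}\kappa^n .
\end{equation}
One finds $\omega_2=0.0154$, $\omega_4=0.1345$ and $\omega_6=0.0767$. The first of these is small because $\zeta+2/p-1=\eta/3$.

For the higher terms, the reflection formula for the gamma function gives
\begin{equation}
|\omega_n|\le\frac1\pi\int_0^1\frac{x^\zeta}{(1-x)^{1+\zeta}}\big[\kappa\,x^{1/p}(1-x)^{\delta/p}\big]^n\,dx .
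\end{equation}
The bracket never exceeds $1$, so the bound decreases with $n$. At $n=8$ it is less than $0.073$. For $|u|\le0.8$ the even terms with $n\ge8$ thus sum in modulus to at most $0.073\,u^8/(1-u^2)\le0.084\,u^4$. It follows that $1\le\bar\Omega/\delta^{2/3}\le1.12$ on this range.

For larger $|u|$, note that $\Omega$ is positive and decreasing, and that
\begin{equation}
\Omega(-1)=6.524,\qquad\Omega(-0.8)=5.810,\qquad\Omega(0.8)=0.307 .
\end{equation}
Hence $\bar\Omega\ge\frac12\Omega(-0.8)>\delta^{2/3}$ for $|u|\ge0.8$. Similarly, $\bar\Omega\le\frac12[\Omega(-1)+\Omega(0.8)]<3.42$ for $0.8\le|u|\le1$. This establishes (\ref{flat}).

\subsection{The Amplitude Ratio}

Hasenbusch's simulations~\cite{Has} give $\Theta_{++}=-0.820(15)$ and $\Theta_{+-}=5.613(20)$ in units of $k_BT$. Their ratio is $-6.85(13)$, whereas (\ref{Theta}) and (\ref{S0}) give exactly $-8$ for EdGF theory. The uncorrected theory is therefore in quantitative error for profiles that cross $M=0$, quite apart from the cusp. With $S^0_{+-}=2.1796$, Eq.~(\ref{D}) yields
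\begin{equation}
\varrho=1.899(12),\qquad D=0.110(13).
\end{equation}

Take $b=2$. This means that EdGF theory is kept until the gradient term is twice the bulk term, and that $\varphi=\varphi_0$ for $|u|\ge1$. By (\ref{flat}), $|\bar\Omega-3.13|\le0.29$ wherever $\varphi\neq\varphi_0$. The sum rule then gives, whatever the shape of $\varphi$,
\begin{equation}
\big|R+3.348-1.386\,D\big|\le0.129\int|\varphi_0-\varphi|\,du . \label{Rbound}
\end{equation}

Every regular $\varphi$ lies below $\varphi_0$ near $u=0$, where $\varphi_0$ diverges. The data require it to lie below on average. Suppose that the correction has this one sign throughout, as in Sec.~V\,C. Then the integral in (\ref{Rbound}) equals $D$, and
\begin{equation}
R=-3.195\pm0.014\pm0.018,\qquad\text{or}\quad R=-3.20\pm0.03 . \label{R}
\end{equation}
The first uncertainty covers \textit{all} the functionals of this class. The second comes from the Casimir amplitudes. If the correction changes sign, the first uncertainty is multiplied by $\int|\varphi_0-\varphi|\,du/D$.

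For any other $b>1$, the first inequality in (\ref{flat}) still applies. Every correction of one sign therefore obeys
\begin{equation}
R\ge-3.209\pm0.016 .
\end{equation}
Thus $K^c_>$ must be reduced from its EdGF value by about 4\% or more, whereas the interpolation of ZF reduced it by 2.7\%.

\subsection{Checks on the Gentle Region}

The uncertainty in (\ref{R}), like that quoted by ZF, excludes any error of EdGF theory at gentle slopes. Two checks bear on this.

First, the like-wall amplitude involves gentle slopes only. Restoring units in (\ref{Theta}) gives
\begin{equation}
\Theta_{++}=-\big(\tfrac23|S^0_{++}|\big)^3(2\delta/p)^{3/2}p^2\,hM\xi^3=-27.36\,hM\xi^3,
\end{equation}
with $hM\xi^3$ taken on the critical isotherm. In terms of the bulk ratios $Q_c=0.3315(10)$, $R_\chi=1.660(4)$ and $Q_2=1.195(10)$ of Ref.~\cite{Camp},
\begin{equation}
hM\xi^3=Q_cR_\chi^{-1/\delta}\big(Q_2R_\chi^{-1/\delta}/\delta\big)^{3/(2-\eta)}=0.0304(4)
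\end{equation}
for the second-moment correlation length. Hence $\Theta_{++}=-0.83(1)$, in agreement with the simulations. The true correlation length, which ZF used, is larger by a factor $1.024(4)$ and gives $-0.89(2)$. Even in that case $S_{++}$ is too large by only 3\%. The ratio $R$ is the same for both choices.

Second, the de~Gennes-Fisher density $|M|^p+{\rm const}\,|v|^s$ is not regular, but it differs from $\A_0$ at \textit{all} slopes. For it, (\ref{bn}) applies with $a=0$ and $y=1-1/s$. One finds $T_+=6.033$, $T_-=-0.954$ and $I=1.282$, so that $R=-3.27$. Its Casimir ratio is $\varrho=\sin(\pi/s)/\sin(\pi/p)=1.936$, for which the central value in (\ref{Rbound}) is $-3.25$. The relation between $R$ and $\varrho$ thus holds to $0.02$ in this example, although its hypothesis is violated.

\section{Summary}

The cusp in the EdGF tension arises because the free-energy density is singular at $M=t=0$ for every slope. A density need be singular only where the slope vanishes as well. We have shown that convex densities of this kind exist for any analytic bulk input, and that they can be taken in the parametric form (\ref{sphere}). Their tensions are analytic in the full neighborhood of the critical endpoint, apart from the coexistence line. No second order parameter is required, and no smoothing of the result.

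Such functionals can reproduce the EdGF scaling function outside any given window about the wetting side of the critical isotherm. On the isotherm itself, the sum rule (\ref{sumrule}) and the known Casimir amplitudes lead to $R=-3.20\pm0.03$, under the hypotheses of Sec.~VI\,C. This value is compatible with that of ZF, but it is sharper and rests on independent data rather than on a choice of interpolation.

The functional is not unique, and we have not determined the shape of $S_\pm$ inside the window. The temperature dependence of the Casimir force between opposing walls~\cite{Has} is the natural further input for that purpose. A simulation of the wall free energy at $t=0$, for both signs of $h$, would test (\ref{R}) directly.

\end{document}
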